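\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}

\begin{document}
\title[Weak Lefschetz property via square roots]{Weak Lefschetz property of spheres via square roots of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that PL-spheres, and more generally all $\Ff_2$-homology spheres, have the weak Lefschetz property over every infinite field of characteristic $2$ or $0$. Besides Poincar\'e duality for the face ring, the only tool is the additive map that takes square roots of monomials. No volume map, differential operator or bistellar move is needed. The strong Lefschetz property follows from the same computation.
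\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\renewcommand{\thethm}{\arabic{thm}}

Lefschetz properties of face rings owe their interest to the $g$-conjecture. Let $\Delta$ be a simplicial complex of dimension $d-1$ with $f_{i-1}$ faces of cardinality $i$. Its \emph{$h$-vector} is given by
\[\sum_{i=0}^d h_it^{d-i}=\sum_{i=0}^d f_{i-1}(t-1)^{d-i},\]
and its \emph{$g$-vector} is $(h_0,h_1-h_0,\dots,h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})$. A vector is an \emph{$M$-vector} if it is the Hilbert function of a graded quotient of a polynomial ring with variables of degree one. McMullen \cite{Mc71} predicted that the $h$-vectors of simplicial polytopes are exactly the symmetric vectors whose $g$-vector is an $M$-vector. Billera and Lee \cite{BL81} constructed the required polytopes, and Stanley \cite{S80} derived the converse from the hard Lefschetz theorem. The $g$-conjecture says that simplicial spheres satisfy the same conditions. It follows from the weak Lefschetz property (Definition \ref{def:WLP}), and so from the next theorem.

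\begin{thm}\label{thm:main}
Let $\kk$ be an infinite field of characteristic $2$ or $0$. Then all $\Ff_2$-homology spheres, and in particular all PL-spheres, have the weak Lefschetz property over $\kk$.
\end{thm}

The theorem is known, and our purpose is to simplify its proof. Lefschetz theorems for non-polytopal spheres in this generality begin with Adiprasito \cite{A18}. Papadakis and Petrotou \cite{PP20} then introduced the method of characteristic $2$. They take the coefficients of the linear parameters to be indeterminates, and show that squares do not vanish by differentiating the volume map, which identifies the top degree of the Artinian reduction with the field. The method was developed in \cite{APP21,KX23,KLS24}, and \cite{Katz25} is an exposition. Fan \cite{Fan20} proved the PL case of Theorem \ref{thm:main} by combining one such differentiation with Pachner's theorem, results of Swartz on bistellar moves and vertex links, and the canonical module of a ball. More recent proofs go through the Parseval--Rayleigh identity for the volume map. This identity is obtained from the action of Frobenius on free resolutions in \cite{AKOPPa,AKOPPb} (see also \cite{Po26}), and from the van Kampen obstruction in \cite{AH26}.

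The proof below needs no formula for the volume map, and does not use that map at all. Let $\theta_1,\dots,\theta_d,\omega$ be linear forms with indeterminate coefficients over $\Ff_2$. Let $\rho$ be the additive map that sends a square monomial to its square root and every other monomial to zero, where \emph{the indeterminate coefficients count as variables}. If $\omega u\in(\theta_1,\dots,\theta_d)$, then
\[u^2\,\theta_1\cdots\theta_d\,\omega\in(\theta_1^2,\dots,\theta_d^2).\]
We multiply by a suitable monomial and apply $\rho$. The result is $\mu u\in(\theta_1,\dots,\theta_d)$, where $\mu$ is any prescribed monomial of degree greater than $d/2$. This step is valid for every simplicial complex. For a sphere and $\deg u<d/2$, Poincar\'e duality then forces $u\in(\theta_1,\dots,\theta_d)$, which is the injectivity we want.

Several ingredients come from earlier work. Indeterminate coefficients and the passage from $u$ to $u^2$ are the ideas of \cite{PP20}. Multiplication by $\theta_1\cdots\theta_d$, and the distribution of the factors of $\mu^2$ among the linear forms, both occur in \cite[Sections 3 and 4]{AKOPPa}, where they serve to prove and to differentiate the Parseval--Rayleigh identity. The map $\rho$ is the standard Frobenius splitting \cite{MR85} of a polynomial ring, and the $F$-purity of face rings goes back to \cite{HR76}. Closest in method is the paper of Hibi and Miyashita \cite[Section 3]{HM26} on Ehrhart rings. They use Frobenius splittings in characteristic $2$ to prove that certain multiplication maps between Artinian reductions are injective, and they also record the splitting of $\Ff_2[\Delta]$. We claim no priority for applying a splitting to a Lefschetz problem. We have not compared Theorem \ref{thm:key} with their key lemma in detail, and the two may overlap. The simplification offered here is that a single application of $\rho$, acting on coefficients and variables together, replaces both the volume identity and its differentiation.

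Section \ref{sec:prelim} collects textbook facts, and Section \ref{sec:roots} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:app} we deduce the $g$-conjecture and the strong Lefschetz property.

\section{Preliminaries}\label{sec:prelim}
\renewcommand{\thethm}{\thesection.\arabic{thm}}

\subsection{Notations and conventions}\label{subsec:notation}
Simplicial complexes have vertex set $[m]=\{1,\dots,m\}$, and $d$ is a positive integer. The \emph{link} of a face $\sigma$ of $\Delta$ consists of the faces $\tau$ disjoint from $\sigma$ with $\sigma\cup\tau\in\Delta$.

Let $\kk$ be a field. A complex $\Delta$ of dimension $d-1$ is a \emph{$\kk$-homology sphere} if the link of each face $\sigma$, the empty face included, has the reduced $\kk$-homology of $S^{d-1-|\sigma|}$. All facets of such a complex have $d$ vertices. A triangulated sphere, and in particular a PL-sphere, is a homology sphere over every field.

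An $\Ff_2$-homology sphere is a $\kk$-homology sphere whenever $\kk$ has characteristic $2$ or $0$. Indeed, by the universal coefficient theorem the reduced Betti numbers of a link over $\kk$ are at most those over $\Ff_2$, while their alternating sum, which is $\pm1$, does not depend on the field.

\subsection{Face rings and l.s.o.p.}\label{subsec:lsop}
The \emph{face ring} of $\Delta$ is $\kk[\Delta]=\kk[x_1,\dots,x_m]/I_\Delta$, where $I_\Delta$ is spanned by the monomials whose support is not a face. It is graded by $\deg x_j=1$. The monomials supported on faces form a basis, the same for every $\kk$.

Suppose that all facets of $\Delta$ have $d$ vertices. A sequence $\Theta=(\theta_1,\dots,\theta_d)$ of linear forms is an \emph{l.s.o.p.} (linear system of parameters) if
\[\kk(\Delta):=\kk[\Delta]/(\Theta)\]
has finite dimension over $\kk$. For a facet $\sigma$, let $M_\Theta(\sigma)$ be the $d\times d$ matrix of the coefficients in $\Theta$ of the variables $x_j$, $j\in\sigma$. Then $\Theta$ is an l.s.o.p.\ exactly when $\det M_\Theta(\sigma)\neq0$ for all facets $\sigma$ \cite[Lemma III.2.4]{S96}.

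\subsection{Gorenstein complexes}
The topology of $\Delta$ enters only through the classical theorem that face rings of homology spheres are Gorenstein. We use it in the following form; see also \cite[Chapter 5]{BH98}.

\begin{thm}[Reisner \cite{Rei76}, Stanley {\cite[Theorem II.5.1]{S96}}]\label{thm:PD}
Let $\Delta$ be a $\kk$-homology $(d-1)$-sphere with an l.s.o.p.\ $\Theta$. Then $\kk(\Delta)$ vanishes in degrees above $d$. For $0\leq i\leq d$ we have $\dim_\kk\kk(\Delta)_i=h_i$, and multiplication
\[\kk(\Delta)_i\times\kk(\Delta)_{d-i}\to\kk(\Delta)_d\cong\kk\]
is a perfect pairing.
\end{thm}

\subsection{Strong and weak Lefschetz property}

\begin{Def}\label{def:WLP}
A $\kk$-homology $(d-1)$-sphere $\Delta$ has the \emph{weak Lefschetz property} (WLP) over $\kk$ if, for some l.s.o.p.\ $\Theta$ and some linear form $\omega$, each of the maps
\[L_i:\kk(\Delta)_i\to\kk(\Delta)_{i+1},\qquad u\mapsto\omega u,\]
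is injective or surjective. It has the \emph{strong Lefschetz property} if $\Theta$ and $\omega$ can be chosen so that $\cdot\,\omega^{d-2i}:\kk(\Delta)_i\to\kk(\Delta)_{d-i}$ is bijective for $0\leq i\leq d/2$.
\end{Def}

From now on $n=\lfloor d/2\rfloor+1$, so that $d+1\leq 2n\leq d+2$. As is well known, the WLP can be checked in one degree.

\begin{lem}\label{lem:middle}
Let $\Delta$ be a $\kk$-homology $(d-1)$-sphere, $\Theta$ an l.s.o.p.\ and $\omega$ a linear form. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $L_{d-n}$ is injective.
\item $(\kk[\Delta]/(\Theta,\omega))_n=0$.
\end{enumerate}
If they hold, then $L_i$ is surjective for $i\geq n-1$ and injective for $i\leq n-2$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:PD}, $L_i$ is the transpose of $L_{d-1-i}$. Condition (b) says that $L_{n-1}$ is surjective, so it is equivalent to (a). The ring in (b) is generated in degree one, so if it vanishes in degree $n$ it vanishes in all higher degrees. Thus $L_i$ is surjective for $i\geq n-1$. If $i\leq n-2$, then $d-1-i\geq n-1$, so $L_i$ is the transpose of a surjection.
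\end{proof}

\section{WLP and square roots}\label{sec:roots}
Let $a_{ij}$, for $1\leq i\leq d+1$ and $1\leq j\leq m$, be indeterminates, and let $\KK=\Ff_2(a_{ij})$ be their field of rational functions. Put
\begin{equation}\label{eq:generic}
\theta_i=\sum_{j=1}^m a_{ij}x_j,\qquad \Theta=(\theta_1,\dots,\theta_d),\qquad \omega=\theta_{d+1}.
\end{equation}

\begin{thm}\label{thm:key}
Let $\Delta$ be any simplicial complex on $[m]$, let $u\in\KK[\Delta]$, and let $e\in\{0,1\}$. If $\omega^eu^2\in(\Theta)$, then $\mu u\in(\Theta)$ for every monomial $\mu$ in $x_1,\dots,x_m$ with $2\deg\mu\geq d+e$.
\end{thm}

We first derive Theorem \ref{thm:main} from the case $e=1$. The case $e=0$ is used only in Section \ref{sec:app}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta$ be an $\Ff_2$-homology $(d-1)$-sphere. We begin over $\KK$, with the forms \eqref{eq:generic}. Each $M_\Theta(\sigma)$ is a matrix of distinct indeterminates, so $\Theta$ is an l.s.o.p. Suppose that $u\in\KK(\Delta)_{d-n}$ and $\omega u=0$. Then $\omega u^2=0$. Since $2n\geq d+1$, Theorem \ref{thm:key} gives $u\cdot\KK(\Delta)_n=0$, and so $u=0$ by Theorem \ref{thm:PD}. By Lemma \ref{lem:middle}, the map
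\begin{equation}\label{eq:onto}
(\KK[\Delta]_{n-1})^{d+1}\to\KK[\Delta]_n,\qquad (p_1,\dots,p_{d+1})\mapsto\sum_{i=1}^{d+1}\theta_ip_i,
\end{equation}
is surjective.

We pass to $\kk$ by the usual specialization. In the monomial bases, the formula in \eqref{eq:onto} is given by a matrix over $\Zz[a_{ij}]$ that does not depend on the field. By surjectivity, this matrix has a minor $D$ of size $\dim_\KK\KK[\Delta]_n$ that is nonzero modulo $2$. Hence
\[Q=D\prod_{\sigma\text{ a facet}}\det M_\Theta(\sigma)\in\Zz[a_{ij}]\]
is nonzero modulo $2$, that is, it has an odd coefficient. Since $\kk$ has characteristic $2$ or $0$, the polynomial $Q$ is nonzero over $\kk$. Since $\kk$ is infinite, we can give the $a_{ij}$ values in $\kk$ at which $Q\neq0$. For these values $\Theta$ is an l.s.o.p.\ for $\kk[\Delta]$ and $(\kk[\Delta]/(\Theta,\omega))_n=0$. By \S\ref{subsec:notation}, $\Delta$ is a $\kk$-homology sphere, so Lemma \ref{lem:middle} gives the WLP over $\kk$.
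\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Let $S=\Ff_2[a_{ij},x_1,\dots,x_m]$. Define an additive map $\rho:S\to S$ by its values on the monomials $w$ in all of these variables:
\[\rho(w)=\begin{cases}v&\text{if $w=v^2$ for a monomial $v$},\\ 0&\text{if some variable has odd exponent in $w$}.\end{cases}\]
We need two properties of this map.

\begin{lem}\label{lem:root}
The map $\rho$ induces an additive map $\rho:\KK[\Delta]\to\KK[\Delta]$ with
\begin{equation}\label{eq:root}
\rho(p^2q)=p\,\rho(q)\quad\text{for all }p,q.
\end{equation}
\end{lem}
\begin{proof}
First let $p,q\in S$. In characteristic $2$ both sides of \eqref{eq:root} are additive in $p$ and in $q$, so we may assume that $p$ and $q$ are monomials. The identity then holds because $p^2q$ is a square exactly when $q$ is.

Every element of $\KK[x_1,\dots,x_m]$ can be written as $q/t^2$ with $q\in S$ and $0\neq t\in\Ff_2[a_{ij}]$. Set $\rho(q/t^2)=\rho(q)/t$. This is well defined, because $t_1^2q=t^2q_1$ implies $t_1\rho(q)=t\rho(q_1)$. Additivity and \eqref{eq:root} carry over by taking common denominators. Finally, $v$ and $v^2$ involve the same variables, so $\rho(I_\Delta)\subset I_\Delta$ and $\rho$ descends to $\KK[\Delta]$.
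\end{proof}

\begin{lem}\label{lem:select}
Let $1\leq r\leq d+1$, and let $\mu$ be a monomial in $x_1,\dots,x_m$ with $2\deg\mu\geq r$. Then $\rho(z\,\theta_1\cdots\theta_r)=\mu$ for some $z\in\KK[\Delta]$.
\end{lem}
\begin{proof}
Write $\mu^2=\nu\,x_{j_1}\cdots x_{j_r}$, where $\nu$ is a monomial and the indices $j_i$ may repeat. Put $b=a_{1j_1}\cdots a_{rj_r}$. In $S$ we have
\[b\nu\,\theta_1\cdots\theta_r=\sum_{(k_1,\dots,k_r)\in[m]^r}\nu\prod_{i=1}^r a_{ij_i}a_{ik_i}x_{k_i}.\]
If $k_i\neq j_i$ for some $i$, then $a_{ij_i}$ has exponent $1$ in the corresponding term, and $\rho$ kills that term. The one remaining term is $(b\mu)^2$. Thus $\rho(b\nu\,\theta_1\cdots\theta_r)=b\mu$, and we take $z=b\nu/b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Take $z$ from Lemma \ref{lem:select} with $r=d+e$. Multiplication by $\theta_1\cdots\theta_d$ carries $(\Theta)$ into $(\theta_1^2,\dots,\theta_d^2)$. So, multiplying $\omega^eu^2\in(\Theta)$ by $z\,\theta_1\cdots\theta_d$, we get
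\[u^2\,z\,\theta_1\cdots\theta_{d+e}=\sum_{i=1}^d\theta_i^2q_i\]
for some $q_i\in\KK[\Delta]$. Apply $\rho$ to both sides. By \eqref{eq:root} and the choice of $z$,
\[u\mu=\sum_{i=1}^d\theta_i\,\rho(q_i)\in(\Theta).\qedhere\]
\end{proof}

\section{Applications}\label{sec:app}
Both results of this section are known; see \cite{PP20,APP21,KX23}. We include them because they now take only a few lines.

\subsection{The $g$-conjecture}
The deduction is Stanley's \cite{S80}.

\begin{thm}
The $h$-vector of an $\Ff_2$-homology sphere is symmetric, and its $g$-vector is an $M$-vector.
\end{thm}
\begin{proof}
Symmetry follows from Theorem \ref{thm:PD}. We showed in Section \ref{sec:roots} that the forms \eqref{eq:generic} satisfy the conditions of Lemma \ref{lem:middle}. Hence $\KK(\Delta)/(\omega)$ has dimension $h_i-h_{i-1}$ in degree $i$ for $1\leq i\leq\lfloor d/2\rfloor$, and vanishes in higher degrees.
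\end{proof}

\subsection{Strong Lefschetz property}
Theorem \ref{thm:key} also controls the powers of $\omega$, by the device of halving the exponent used in \cite[Section 4]{AKOPPa}.

\begin{thm}
Every $\Ff_2$-homology sphere has the strong Lefschetz property over every infinite field $\kk$ of characteristic $2$ or $0$.
\end{thm}
\begin{proof}
Let $\Delta$ be such a sphere, of dimension $d-1$. We work first over $\KK$ with the forms \eqref{eq:generic}. Let $i\leq d/2$ and $0\neq u\in\KK(\Delta)_i$. Let $l\geq1$ be the least integer with $\omega^lu=0$, and suppose that $l\leq d-2i$. Write $l=2s+e$ with $e\in\{0,1\}$, and put $v=\omega^su$. Then $v\neq0$ because $s<l$. On the other hand,
\[\omega^ev^2=\omega^lu^2=0\quad\text{and}\quad 2(d-\deg v)=2d-2i-l+e\geq d+e.\]
Theorem \ref{thm:key} gives $v\cdot\KK(\Delta)_{d-\deg v}=0$, contrary to Theorem \ref{thm:PD}. So $\cdot\,\omega^{d-2i}:\KK(\Delta)_i\to\KK(\Delta)_{d-i}$ is injective. Its source and target have the same dimension, so it is also surjective. Equivalently, the map
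\begin{align*}
\KK[\Delta]_i\oplus(\KK[\Delta]_{d-i-1})^d&\to\KK[\Delta]_{d-i},\\
(p,p_1,\dots,p_d)&\mapsto\omega^{d-2i}p+\theta_1p_1+\dots+\theta_dp_d,
\end{align*}
is surjective.

Now specialize as in the proof of Theorem \ref{thm:main}, taking for $D$ a product of maximal minors of these maps, one for each $i$, all nonzero modulo $2$. We obtain an l.s.o.p.\ and a linear form over $\kk$ for which every map $\cdot\,\omega^{d-2i}:\kk(\Delta)_i\to\kk(\Delta)_{d-i}$ is surjective. By Theorem \ref{thm:PD}, these maps are bijective.
\end{proof}

\end{document}
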